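# On the Supremum of Random Multiplicative Dirichlet Polynomials over Long Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $f$ be a Steinhaus or Rademacher completely multiplicative random function and let $0\le\sigma\le 1/2$. We show that if $T$ is a fixed power of $N$, then almost surely*

$$\sup_{|t|\le T}\Big|\sum_{n\le N}f(n)n^{-\sigma-it}\Big|=N^{1/2-\sigma}\exp\Big(\sqrt{\tfrac12\log T\log\log T}+O\big(\sqrt{\log T}\big)\Big).$$

*This closes the gap between the bounds of Benatar–Nishry and Xu–Yang. For $\sigma=1/2$ it is the law conjectured by Farmer, Gonek and Hughes for the zeta function. We obtain an asymptotic formula for the exponent in a much wider range of $T$, and locate a change of behaviour at $\log T=(\log N)^{2+o(1)}$. The proof combines a splitting by the largest prime factor with Gaussian comparison.*

## 1. Introduction and main results

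Let $f$ be a completely multiplicative function whose values at the primes are independent random variables. We assume that they are uniformly distributed either on the unit circle (the Steinhaus case) or on $\{-1,1\}$ (the Rademacher case). Put

$$D_N(s)=\sum_{n\le N}f(n)n^{-s},\qquad M_\sigma(N,T)=\sup_{|t|\le T}|D_N(\sigma+it)|.$$

When the coefficients are independent signs, the expected supremum over the whole line has order $N^{1-\sigma}/\log N$ for $0\le\sigma<1/2$. This is the theorem of Halász and Queffélec, which Lifshits and Weber [LW] reproved and extended by methods of stochastic processes. For multiplicative coefficients the corresponding question is trivial. By Kronecker's theorem, $(p^{-it})_{p\le N}$ comes arbitrarily close to $(\overline{f(p)})_{p\le N}$, so the supremum is $\sum_{n\le N}n^{-\sigma}$. The real problem is to find how large $D_N$ becomes before a given time $T$.

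One reason to ask is the conjecture of Farmer, Gonek and Hughes [FGH] that

$$\max_{0\le t\le T}|\zeta(\tfrac12+it)|=\exp\Big((1+o(1))\sqrt{\tfrac12\log T\log\log T}\Big).\tag{1.1}$$

The Steinhaus polynomial $D_T(\frac12+it)$ is the standard model for $\zeta(\frac12+it)$ at height $T$. Aymone, Heap and Zhao [AHZ] showed that the largest of $T\log T$ *independent copies* of $D_T(\frac12)$ has the size (1.1). Sharp high moments of $D_N(0)$ are due to Harper [Ha]. These results concern the distribution at a single point. The values of one polynomial at different points are dependent, and there may be far more points than random variables.

The supremum of a single polynomial was studied by Benatar and Nishry [BN]. For Steinhaus $f$ and $T=N^c$, they showed that with high probability $\log(M_0(N,T)/\sqrt N)$ lies between $(\log N)^{1/2-\varepsilon}$ and $O(\sqrt{\log N\log\log N})$. Xu and Yang [XY] used Soundararajan's resonance method [S] to obtain a lower bound of order $\sqrt{\log N/\log\log N}$, valid for every unimodular completely multiplicative $f$. This left a factor $\log\log N$ between the two exponents.

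We determine the exponent asymptotically. Put

$$L=\log\frac{\log N}{\sqrt{\log T}\,\log\log T},\qquad V=\sqrt{L\log T},\qquad \delta=\frac1{\sqrt L}+\Big(\frac{\log\log N}{\log T}\Big)^{1/4}.\tag{1.2}$$

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $0\le\sigma\le1/2$. Almost surely, for all sufficiently large integers $N$ and all $T$ such that $\log T\ge C\log\log N$ and $L\ge C$, we have:*

*a) Upper bound.* $\quad M_\sigma(N,T)\le N^{1/2-\sigma}\exp\big((1+C\delta)V\big)$.

*b) Lower bound.* $\quad M_\sigma(N,T)\ge N^{1/2-\sigma}\exp\big((1-C\delta)V\big)$.

If $\log T\ge(\log\log N)^3$, then $\delta V\ll\sqrt{\log T}$. If $T=N^c$, then $L=\frac12\log\log T+O(\log\log\log T)$. This gives the statement announced in the abstract.

**Corollary 1.2.** *Let $0\le\sigma\le1/2$, $c>0$ and $T=N^c$. Almost surely, as $N\to\infty$,*

$$M_\sigma(N,T)=N^{1/2-\sigma}\exp\Big(\sqrt{\tfrac12\log T\log\log T}+O\big(\sqrt{\log T}\big)\Big).$$

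In particular, (1.1) holds for almost every realization of the model $D_T(\frac12+it)$. We make no claim about (1.1) for $\zeta$ itself.

**Sharpness of the range.** We have $\delta\to0$ exactly when

$$\frac{\log T}{\log\log N}\to\infty\qquad\text{and}\qquad\log T=o\Big(\Big(\frac{\log N}{\log\log N}\Big)^2\Big).$$

For instance, if $\log T=(\log N)^\beta$ with $0<\beta<2$, then

$$\log\frac{M_\sigma(N,T)}{N^{1/2-\sigma}}\sim\sqrt{(1-\beta/2)\log T\log\log N}.$$

The restriction $\beta<2$ reflects a real change. Beyond it the supremum gains a power of $N$.

**Theorem 1.3.** *Let $0\le\sigma\le1/2$, $\beta\ge2$ and $\log T=(\log N)^\beta$. Almost surely,*

$$M_\sigma(N,T)=N^{1-\sigma-1/\beta+o(1)}.$$

We do not determine the asymptotics of the exponent in the transition between these two theorems, nor when $T$ is at most a power of $\log N$.

**The method.** The main idea of [LW] is to sort the integers by their largest prime factor $P^+(n)$. The terms with large $P^+(n)$ are linear in the variables attached to the large primes, and the smooth terms are treated separately. We use the same splitting, and the same tool of comparison with a simpler Gaussian process.

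Here the smooth part is governed by an Euler product. Gaussian comparison shows that this product has many peaks of height about $e^V$. A peak only tells us that $D_m$ is large for *some* small $m$. The part that is linear in the large primes then carries this information to the prescribed length $N$. In [LW] the large-prime variables can be chosen freely. In our problem they are random, and the choice among many peaks replaces that freedom.

Conditioning on the small primes is also a basic device in Harper's work on random multiplicative functions, as is the comparison of high moments with those of Euler products (see [Ha]).

## 2. Proof of the upper bound in Theorem 1.1

The plan is to dominate all partial sums by an average of an Euler product, and then to estimate one high moment of that average. We first fix a setting that serves for both bounds.

Let $X$ be a power of $2$, let $\ell$ be a positive integer, and put $T=e^\ell$. In Sections 2 and 3 the quantities $L,V,\delta$ are given by (1.2) with $X$ in place of $N$. We assume that $L>0$ and $\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant. Implied constants are absolute.

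Under these assumptions $X$, $\ell$ and $L$ are large, $L\le\log\log X\le\delta^4\ell$, and $\ell\le\log^2X$. Moreover,

$$\sqrt\ell\le\delta V,\qquad V\le\delta^2\ell,\qquad V\le\delta^2\log X,\qquad\log\log X\ll\delta V.\tag{2.1}$$

The first two inequalities are immediate. The third follows from $V=\sqrt L\,e^{-L}\log X/\log\ell$. The last follows from $L\ge\frac13\log\log X$ when $\ell\le\log X$, and from the first inequality when $\ell>\log X$. We also have $e^{-\delta^2\ell}\le(\log X)^{-10}$.

We shall prove that, with probability $1-O((\log X)^{-10})$,

$$\log\frac{M_\sigma(N,T)}{N^{1/2-\sigma}}=V+O(\delta V)\qquad\text{for all integers }N\in(X/2,X].\tag{2.2}$$

This implies Theorem 1.1. Indeed, each $X$ admits at most $\log^2X$ values of $\ell$, so the Borel–Cantelli lemma applies. The function $M_\sigma(N,T)$ is nondecreasing in $T$. Finally, replacing $N$ by $X$ and rounding $\log T$ up or down changes $V$ by $O(\delta V)$ and $\delta$ by a bounded factor.

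Mertens' estimates give

$$\sum_{\ell<p\le y}p^{-1-2a}=\log\frac1{a\log\ell}+O(1)\qquad\Big(0<a\le\frac1{\log\ell},\ \ y\ge e^{1/a}\Big).\tag{2.3}$$

For $y\le X$ define

$$F_y(s)=\prod_{p\le y}(1-f(p)p^{-s})^{-1},\qquad D_{x,y}(s)=\sum_{n\le x,\ P^+(n)\le y}f(n)n^{-s},$$

where $P^+(1)=1$. For $\Re s\ge1/2$, the primes $p\le\ell$ and the higher prime powers contribute $O(\sqrt\ell+\log\log X)$ to $\log|F_y(s)|$. Hence

$$\log|F_y(s)|=\Re\sum_{\ell<p\le y}f(p)p^{-s}+O(\delta V).\tag{2.4}$$

The first lemma will control all the covariances that we meet.

**Lemma 2.1.** *There is an absolute constant $K\ge1$ such that, whenever $|b_p|\le1/p$, each of the inequalities*

$$\Big|\sum_{\ell<p\le X}b_pp^{-it}\Big|\le\delta L,\tag{2.5}$$

$$\Big|\sum_{\sqrt X<p\le X}b_pp^{-it}\Big|\le e^{-V}\tag{2.6}$$

*holds for all integers $|t|\le2T$ with at most $\exp(K\delta^2\ell)$ exceptions.*

*Proof.* We use the discrete mean value theorem [IK, Theorem 9.4] in the form

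$$\sum_{t\in\mathbb Z,\ |t|\le2T}\Big|\sum_{n\le Y}a_nn^{-it}\Big|^2\ll(T+Y)\log(2Y)\sum_{n\le Y}|a_n|^2.$$

Let $P\ge16$ and $0<\eta\le1$, and put $b_p=0$ for $p>X$. Suppose that $|\sum_{p>P}b_pp^{-it}|>\eta$. Then, for some $Q=2^iP<X$ with $i\ge0$, the sum over $Q<p\le2Q$ has modulus greater than $\eta_Q=c\eta/\log^2Q$, where $c>0$ is absolute.

Put $k=\lceil\ell/\log Q\rceil$. The $k$-th power of this dyadic sum has length at most $(2Q)^k$, and $(2Q)^k\ge T$. The sum of the squared moduli of its coefficients is at most

$$k!\Big(\sum_{Q<p\le2Q}p^{-2}\Big)^k\le(k/Q)^k.$$

So the number of $t$ corresponding to $Q$ is $\ll k\log(4Q)\,(2k/\eta_Q^2)^k$. There are $O(\log X)$ values of $Q$. The total number of $t$ is therefore at most $e^{O(W)}$, where

$$W=\log\log X+\log\frac1\eta+\ell\,\frac{\log(\ell/\eta)+\log\log P}{\log P}.$$

For (2.5), take $P=\ell^L$ and $\eta=1$. Then $W\ll\log\log X+\ell/L\ll\delta^2\ell$. The primes in $(\ell,P]$ contribute at most $\log L+O(1)\le\delta L-1$.

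For (2.6), take $P=\sqrt X$ and $\eta=e^{-V}$. By (2.1), $W\ll V+\ell V/\log X\ll\delta^2\ell$. ∎

The next lemma is deterministic and does not use the assumption on $\delta$. Introduce the probability density

$$\omega(v)=\frac1{2\log X}(1+|v|)^{-1-1/\log X}.$$

**Lemma 2.2.** *Let $0<\alpha\le1/2$ and put*

$$I(t_0)=\int_{\mathbb R}|F_y(\tfrac12+\alpha+it_0+iv)|\,\omega(v)\,dv.$$

*Then for all $x\ge1$ and $|t-t_0|\le1$,*

$$|D_{x,y}(it)|\ll x^{1/2+\alpha+1/\log X}\,(\log X)\,I(t_0).$$

*Proof.* We may assume that $x$ is an integer. Put $h=\log(1+1/x)$. The integral

$$\frac1{2\pi i}\int_{\Re s=1/2+\alpha}\Big(\frac xn\Big)^s\,\frac{e^{hs}-1}{hs^2}\,ds$$

equals $1$ for $n\le x$ and $0$ for $n\ge x+1$. The Dirichlet series of $F_y$ converges absolutely for $\Re s>0$, so

$$D_{x,y}(it)=\frac1{2\pi i}\int_{\Re s=1/2+\alpha}F_y(s+it)\,x^s\,\frac{e^{hs}-1}{hs^2}\,ds.$$

The last fraction is

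$$\ll\min(|s|^{-1},x|s|^{-2})\le x^{1/\log X}|s|^{-1-1/\log X}.$$

A shift by $t-t_0$ changes this majorant by a bounded factor. ∎

From now until the end of Section 3, put

$$\alpha=\frac{\sqrt\ell}{\log X},\qquad\rho=\mathbf E f(p)^2\in\{0,1\}.$$

**Proposition 2.3.** *Let $y\le X$. With probability at least $1-e^{-\delta^2\ell}$, we have for all $x\ge1$ and $|t|\le T$*

$$|D_{x,y}(\sigma+it)|\le x^{1/2-\sigma+2\alpha}\,e^{V+O(\delta V)}.\tag{2.7}$$

*Proof.* Put $\lambda=2\sqrt{\ell/L}\ge1$, so that $\lambda^2L/4=\ell$ and $\lambda V=2\ell$. In both models,

$$\mathbf E\exp\big(\lambda\Re(f(p)p^{-1/2-\alpha-iv})\big)\le\exp\Big(\frac{\lambda^2}4\,p^{-1-2\alpha}\big(1+\rho\cos(2v\log p)\big)\Big).$$

By (2.3), $\sum_{\ell<p\le y}p^{-1-2\alpha}\le L+O(1)$. Together with (2.4) this gives

$$\mathbf E|F_y(\tfrac12+\alpha+it_0+iv)|^\lambda\le\exp\Big(\ell+\frac\ell L\Big|\sum_{\ell<p\le y}p^{-1-2\alpha-2iv}p^{-2it_0}\Big|+O(\delta\ell)\Big).$$

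Fix $v$ and sum over the integers $|t_0|\le T$. By (2.5), the summand is at most $e^{\ell+O(\delta\ell)}$ for all but $e^{K\delta^2\ell}$ of them. For the exceptional ones it is at most $e^{2\ell+O(\delta\ell)}$. So the sum is at most $e^{2\ell+O(\delta\ell)}$, uniformly in $v$. Jensen's inequality yields

$$\sum_{|t_0|\le T}\mathbf E\,I(t_0)^\lambda\le e^{\lambda V+O(\delta\lambda V)}.$$

By Markov's inequality, $\max_{t_0}I(t_0)\le e^{V+O(\delta V)}$ outside an event of probability $e^{-\delta^2\ell}$.

Since $1/\log X\le\alpha$ and $\log X=e^{O(\delta V)}$, Lemma 2.2 gives (2.7) for $\sigma=0$. Partial summation gives it for $0\le\sigma\le1/2$, at the cost of a factor $O(1/\alpha)=O(\log X)$. ∎

Take $y=X$ and $x=N$. Since $X^{2\alpha}=e^{2\sqrt\ell}\le e^{2\delta V}$, the upper bound in (2.2) follows.

## 3. Proof of the lower bound in Theorem 1.1

We keep the setting of Section 2 and put

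$$Z=\lfloor X^{1/10}\rfloor,\qquad\gamma=\frac{30V}{\log X}.$$

The first two steps involve only the primes up to $Z$. The third uses primes larger than $\sqrt X$.

*Step 1. The Euler product has many peaks.*

**Proposition 3.1.** *With probability at least $1-e^{-\delta^2\ell}$, there are at least $\exp((K+2)\delta^2\ell)$ integers $t\in[1,T]$ such that*

$$|F_Z(\tfrac12+\gamma+it)|\ge e^{V-O(\delta V)}.\tag{3.1}$$

*Proof.* Define

$$Y_t=\Re\sum_{\ell<p\le Z}f(p)p^{-1/2-\gamma-it},\qquad\Gamma(t)=\sum_{\ell<p\le Z}p^{-1-2\gamma}\cos(t\log p).$$

Then

$$\mathbf E\,Y_tY_{t'}=\tfrac12\Gamma(t-t')+\tfrac\rho2\Gamma(t+t').$$

We have $\gamma\log\ell=30\sqrt L\,e^{-L}\le1$ and $e^{1/\gamma}\le Z$. So (2.3) gives $\Gamma(0)=L+O(\log L)=L+O(\delta L)$.

Let $\mathcal B$ be the set of integers $|t|\le2T$ with $|\Gamma(t)|>\delta L$. It is symmetric, contains $0$, and has at most $e^{K\delta^2\ell}$ elements by (2.5). Discard the integers $t\in[1,T]$ with $2t\in\mathcal B$. From the rest, select points one at a time so that no sum or difference of two distinct selected points lies in $\mathcal B$. Each choice excludes at most $2|\mathcal B|$ integers, so we obtain at least $e^{\ell-O(\delta^2\ell)}$ points.

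Divide these points into $\lceil e^{(K+2)\delta^2\ell}\rceil$ disjoint groups, each of cardinality at least $e^{\ell-O(\delta^2\ell)}$. Fix one group $\mathcal T$. For distinct $t,t'\in\mathcal T$,

$$\mathbf E(Y_t-Y_{t'})^2\ge\Gamma(0)-3\delta L\ge(1-O(\delta))L.\tag{3.2}$$

Let $(G_t)$ be obtained from $(Y_t)$ by replacing the $f(p)$ with independent centered Gaussian vectors in $\mathbb R^2=\mathbb C$ having the same covariance. The Sudakov–Fernique inequality [AT, Theorem 2.2.3] says that, of two centered Gaussian vectors, the one with larger $L^2$ increments has the larger expected maximum. By (3.2), we may compare $(G_t)_{t\in\mathcal T}$ with independent Gaussian variables of variance $(1-O(\delta))L/2$. This gives

$$\mathbf E\max_{t\in\mathcal T}G_t\ge\sqrt{(1-O(\delta))L/2}\,\Big(\sqrt{2\log|\mathcal T|}-O(1)\Big)\ge V-O(\delta V).$$

To return to $Y_t$ we use Lindeberg's replacement method with a smooth maximum, as in Chatterjee [C]. For $x\in\mathbb R^{\mathcal T}$ put

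$$H(x)=\ell^{-1/2}\log\sum_{t\in\mathcal T}e^{\sqrt\ell\,x_t}.$$

Then $0\le H(x)-\max_tx_t\le\sqrt\ell$. The third derivative of $H$ in a direction $h$ is $\ell$ times the third central moment of $h$ under a probability measure on $\mathcal T$. It is therefore at most $8\ell\|h\|_\infty^3$ in modulus.

Replace the $f(p)$ one at a time and apply Taylor's formula. The terms of order at most two have equal expectations, so

$$|\mathbf EH(Y)-\mathbf EH(G)|\ll\ell\sum_{p>\ell}p^{-3/2}\ll\sqrt\ell.$$

By (2.1), it follows that $\mathbf E\max_{\mathcal T}Y_t\ge V-O(\delta V)$.

Changing one value $f(p)$ changes $\max_{\mathcal T}Y_t$ by at most $2p^{-1/2-\gamma}$. The bounded differences inequality [M] therefore gives

$$\mathbf P\Big\{\max_{\mathcal T}Y_t<\mathbf E\max_{\mathcal T}Y_t-u\Big\}\le e^{-u^2/(2\Gamma(0))}\le e^{-u^2/(4L)}.$$

Take $u=2\sqrt{K+4}\,\delta V$, so that the right side is $e^{-(K+4)\delta^2\ell}$, and sum over the groups. With probability at least $1-e^{-\delta^2\ell}$, every group contains a point with $Y_t\ge V-O(\delta V)$. By (2.4), these points satisfy (3.1). ∎

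*Step 2. From peaks to short partial sums.*

Let $\mathcal E$ be the event on which the conclusions of Proposition 3.1 and of Proposition 2.3 with $y=Z$ both hold. It depends only on $(f(p))_{p\le Z}$, and $\mathbf P(\mathcal E)\ge1-2e^{-\delta^2\ell}$. We call the integers supplied by Proposition 3.1 *peaks*.

Put $\kappa=\frac12+\gamma-\sigma\in(0,1]$ and

$$c_m=m^{-\kappa}-(m+1)^{-\kappa},\qquad\text{so that}\qquad0<c_m\le m^{\sigma-3/2-\gamma}.$$

Since $\sum_{m\ge n}c_m=n^{-\kappa}$, we have

$$F_Z(\tfrac12+\gamma+it)=\sum_{m\ge1}c_mD_{m,Z}(\sigma+it).$$

Now $\gamma-2\alpha\ge28V/\log X$, and hence $Z^{\gamma-2\alpha}\ge e^{2V}$. On $\mathcal E$, the terms with $m>Z$ contribute at most

$$e^{V+O(\delta V)}\sum_{m>Z}m^{-1-\gamma+2\alpha}\le e^{-V+O(\delta V)}\log X\le1.$$

For $m\le Z$ we have $D_{m,Z}=D_m$. Thus, on $\mathcal E$, every peak $t$ satisfies

$$\Big|\sum_{m\le Z}c_mD_m(\sigma+it)\Big|\ge e^{V-O(\delta V)},\tag{3.3}$$

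$$|D_m(\sigma+it)|\le m^{1/2-\sigma}e^{V+O(\delta V)}\qquad(m\le Z).\tag{3.4}$$

*Step 3. The large primes.*

We need to know that many random linear forms cannot all be small. The following lemma requires no orthogonality of the forms themselves, only of a family of test vectors. Its last step is the usual derivation of a small ball estimate from concentration (compare [RV]).

**Lemma 3.2.** *Let $\varphi_1,\dots,\varphi_J$ and $\psi_1,\dots,\psi_J$ be vectors in $\mathbb C^n$, and let $0<\theta\le1$. Suppose that $\|\varphi_j\|_2\le1$ and $|\langle\varphi_j,\psi_j\rangle|\ge\theta$ for all $j$, and that the matrix $\Psi$ with rows $\psi_j$ has operator norm at most $2$. Let $\xi_1,\dots,\xi_n$ be independent symmetric random variables of modulus $1$. Then for any $A_1,\dots,A_J\in\mathbb C$,*

$$\mathbf P\Big\{\max_{j\le J}\Big|A_j+\sum_{i\le n}\xi_i\varphi_j(i)\Big|\le\frac{\theta^2}{32}\Big\}\ll e^{-cJ\theta^2},$$

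*where $c>0$ is absolute.*

*Proof.* Multiply the $\xi_i$ by independent signs $\varepsilon_i$ and condition on the $\xi_i$. The hypotheses are unchanged when the $i$-th coordinates of all the $\varphi_j$ and $\psi_j$ are multiplied by $\xi_i$. So we may assume that $\xi=\varepsilon$.

Let $\Phi$ be the matrix with rows $\varphi_j$. Write $s_1\ge\dots\ge s_J\ge0$ for its singular values and $u_1,\dots,u_J$ for its left singular vectors. For a suitable diagonal unitary matrix $U$,

$$J\theta\le\operatorname{tr}(U\Phi\Psi^*)\le2\sum_is_i,\qquad\text{while}\qquad\sum_is_i^2\le J.$$

Let $r$ be the number of singular values that are at least $\theta/4$. The others sum to at most $J\theta/4$. By the Cauchy–Schwarz inequality, $J\theta/4\le\sqrt{rJ}$, so $r\ge J\theta^2/16$.

The matrix $R=\sum_{i\le r}\frac\theta{4s_i}u_iu_i^*$ is a contraction, and $R\Phi$ has exactly $r$ nonzero singular values, all equal to $\theta/4$. The function $h(\varepsilon)=\|R(A+\Phi\varepsilon)\|_2$ is therefore convex and $\theta/4$-Lipschitz on $\mathbb R^n$, and

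$$\mathbf Eh^2=\|RA\|_2^2+r(\theta/4)^2\ge r(\theta/4)^2.$$

Let $\mu$ be a median of $h$. Talagrand's inequality for convex Lipschitz functions [Le, Corollary 4.10] gives

$$\mathbf P\{|h-\mu|\ge u\theta/4\}\le4e^{-u^2/16}\qquad(u>0).$$

It follows that $(\mathbf Eh^2)^{1/2}\le\mu+2\theta$, so $\mu\ge(\sqrt r-8)\theta/4$. A second application gives $\mathbf P\{h\le\sqrt r\,\theta/8\}\ll e^{-c'r}$ with an absolute $c'>0$.

It remains to note that $h\le\sqrt J\,\|A+\Phi\varepsilon\|_\infty$ and $\sqrt r\,\theta/8\ge\sqrt J\,\theta^2/32$. ∎

Fix an integer $N\in(X/2,X]$. For $m\le Z$, let $\mathcal P_m$ be the set of primes in $(N/(m+1),N/m]$, and put $\mathcal P=\bigcup_{m\le Z}\mathcal P_m$. All these primes lie in $(\sqrt X,X]$. In particular, $\sum_{p\in\mathcal P}1/p\le1$.

Ingham's theorem [I] implies that $\pi(x)-\pi(x-h)\gg h/\log x$ for large $x$ and $x^{3/4}\le h\le x/2$. Hence

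$$|\mathcal P_m|\gg\frac N{m^2\log X}\qquad(m\le Z).\tag{3.5}$$

An integer $n\le N$ has at most one prime factor in $\mathcal P$, counted with multiplicity. Therefore

$$D_N(\sigma+it)=A(t)+\sum_{p\in\mathcal P}f(p)\varphi_t(p),\tag{3.6}$$

where

$$\varphi_t(p)=p^{-\sigma-it}D_m(\sigma+it)\qquad(p\in\mathcal P_m).$$

Neither $A(t)$ nor $\varphi_t$ depends on $(f(p))_{p\in\mathcal P}$. We condition on the values of $f$ at all other primes and assume that $\mathcal E$ holds.

Let $t$ be a peak. By (3.4) and $m\le N/p$, we have $|\varphi_t(p)|\le N^{1/2-\sigma}p^{-1/2}e^{V+O(\delta V)}$. Thus

$$\|\varphi_t\|_2\le B:=N^{1/2-\sigma}e^{V+C_1\delta V}\tag{3.7}$$

for an absolute constant $C_1$.

As test vectors we take $\psi_t(p)=w_pp^{-it}$, where

$$w_p=\frac{c_0}{\log X}\cdot\frac{N^{1/2-\sigma}p^\sigma c_m}{|\mathcal P_m|}\qquad(p\in\mathcal P_m).$$

By (3.5) and $c_m\le m^{\sigma-3/2}$,

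$$w_p\ll c_0N^{-1/2-\sigma}p^\sigma m^{\sigma+1/2}\le c_0p^{-1/2}.$$

We fix the absolute constant $c_0>0$ so that $w_p\le p^{-1/2}$. The weights have been chosen to make

$$\langle\varphi_t,\psi_t\rangle=\frac{c_0N^{1/2-\sigma}}{\log X}\sum_{m\le Z}c_mD_m(\sigma+it).$$

By (3.3), every peak therefore satisfies

$$|\langle\varphi_t,\psi_t\rangle|\ge\theta B,\qquad\theta=e^{-C_2\delta V},\tag{3.8}$$

with an absolute constant $C_2>0$.

Next, $\|\psi_t\|_2\le1$ and

$$\langle\psi_t,\psi_{t'}\rangle=\sum_{p\in\mathcal P}w_p^2\,p^{-i(t-t')}.$$

By (2.6), this has modulus at most $e^{-V}$ unless $t-t'$ belongs to a symmetric set of at most $e^{K\delta^2\ell}$ integers. There are at least $e^{(K+2)\delta^2\ell}$ peaks, and $V\le\delta^2\ell$. Selecting peaks one at a time, we obtain $J=\lfloor e^V\rfloor$ of them, say $t_1,\dots,t_J$, such that

$$|\langle\psi_{t_i},\psi_{t_j}\rangle|\le e^{-V}\qquad(i\ne j).$$

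The Gram matrix of the $\psi_{t_j}$ has absolute row sums at most $2$. So the matrix with rows $\psi_{t_j}$ has operator norm at most $\sqrt2$.

By (3.6)–(3.8), Lemma 3.2 applies to the vectors $\varphi_{t_j}/B$ and $\psi_{t_j}$, with $A_j=A(t_j)/B$. It gives

$$M_\sigma(N,T)\ge\max_{j\le J}|D_N(\sigma+it_j)|\ge\frac{B\theta^2}{32}\ge N^{1/2-\sigma}e^{V-O(\delta V)},$$

except with conditional probability $O(e^{-cJ\theta^2})$.

Since $\delta_0$ is small, (2.1) shows that $J\theta^2\ge e^{V/2}\ge\log^2X$. The exceptional probability is thus $O(X^{-2})$. Summing over $N\in(X/2,X]$ and adding $\mathbf P(\mathcal E^c)$, we obtain the lower bound in (2.2). This completes the proof of Theorem 1.1. ∎

## 4. Proof of Theorem 1.3

In this section implied constants may depend on $\beta$ and $\varepsilon$.

*Step 1. The upper bound.* Let $0<\varepsilon<1/\beta$ and $a=1-1/\beta+\varepsilon$, so that $1/2<a<1$. Let $X$ be a power of $2$, and put $\ell=(\log X)^\beta$ and $\lambda=\ell^a$. We estimate the primes $p\le\ell$ trivially and the others by Hoeffding's lemma. Uniformly in $v$, this gives

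$$\log\mathbf E|F_X(a+iv)|^\lambda\ll\lambda\ell^{1-a}+\lambda^2\sum_{p>\ell}p^{-2a}\ll\ell.$$

Let $I(t_0)$ be as in Lemma 2.2, with $y=X$ and $\alpha=a-1/2$. Then

$$\sum_{t_0\in\mathbb Z,\ |t_0|\le e^\ell}\mathbf E\,I(t_0)^\lambda\le e^{O(\ell)}.$$

Outside an event of probability $e^{-\ell}$, we therefore have

$$\max_{t_0}I(t_0)\le\exp\big(O(\ell^{1-a})\big)=\exp\big(O((\log X)^{1-\beta\varepsilon})\big)=X^{o(1)}.$$

Lemma 2.2, partial summation and the Borel–Cantelli lemma give $M_\sigma(N,T)\le N^{a-\sigma+o(1)}$ almost surely. Now let $\varepsilon$ tend to $0$ along a sequence.

*Step 2. The lower bound.* This bound holds for every realization of $f$. It is a classical argument in which the small primes are aligned (compare [GS], [S]).

Put $y=\frac15\log T$ and $q=\prod_{p\le y}p$, so that $q\le T^{1/4}$ for large $N$. Consider the Riesz product

$$\mathcal R(t)=\prod_{p\le y}\big(1+\Re(f(p)p^{-it})\big)\ge0.$$

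The moduli of its coefficients sum to $2^{\pi(y)}\le T^{1/4}$. Every frequency of $\mathcal R(t)$ or of $D_N(\sigma+it)\mathcal R(t)$ has the form $\pm\log(k/d)$, with $k$ a positive integer and $d\mid q$. It is therefore either zero or at least $1/(2q)$ in modulus.

Write $\nu(n)$ for the number of prime factors of $n$. Termwise integration gives

$$\frac1{2T}\int_{-T}^T\mathcal R(t)\,dt=1+o(1),$$

$$\frac1{2T}\int_{-T}^TD_N(\sigma+it)\mathcal R(t)\,dt=\sum_{n\le N,\ n\mid q}2^{-\nu(n)}n^{-\sigma}+O(NT^{-1/2}).$$

The last sum is at least $1$, while the error term is $o(1)$. Keep only the terms with $\nu(n)=u:=\lfloor\log N/\log y\rfloor$. We get

$$M_\sigma(N,T)\gg N^{-\sigma}2^{-u}\binom{\pi(y)}u\ge N^{-\sigma}\Big(\frac{\pi(y)}{2u}\Big)^u.$$

Here $\pi(y)/u\gg(\log N)^{\beta-1}$ and $u\sim\log N/(\beta\log\log N)$. The right side is thus at least $N^{1-\sigma-1/\beta+o(1)}$. ∎

## 5. Other results

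Bohr's correspondence turns the Steinhaus case into a statement with no random coefficients. It says that the partial sums of $\zeta$ obey the law (1.1) on almost every interval of length $2T$.

**Proposition 5.1.** *There is an absolute constant $C$ such that, for every large integer $T$, the set of $\tau>0$ with*

$$\bigg|\log\max_{|t-\tau|\le T}\Big|\sum_{n\le T}n^{-1/2-it}\Big|-\sqrt{\tfrac12\log T\log\log T}\bigg|\ge C\sqrt{\log T}$$

*has upper density $O((\log T)^{-10})$.*

*Proof.* The maximum in question is $M_{1/2}(T,T)$ for the function $f(n)=n^{-i\tau}$. It is a continuous function of the point $(p^{-i\tau})_{p\le T}$ of a finite-dimensional torus, so the displayed inequality defines a closed subset of that torus. If $C$ is large enough, (2.2) shows that this subset has Haar measure $O((\log T)^{-10})$. By the Kronecker–Weyl theorem, the flow $\tau\mapsto(p^{-i\tau})_{p\le T}$ is equidistributed. Hence the upper density of the times that it spends in a closed set is at most the measure of that set. ∎

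## References

[AT] Adler R.J., Taylor J.E. [2007] *Random Fields and Geometry*, Springer, New York.

[AHZ] Aymone M., Heap W., Zhao J. [2021] *Partial sums of random multiplicative functions and extreme values of a model for the Riemann zeta function*, J. London Math. Soc. **103**, 1618–1642.

[BN] Benatar J., Nishry A. [2022] *Extremal bounds for Dirichlet polynomials with random multiplicative coefficients*, arXiv:2204.03519.

[C] Chatterjee S. [2005] *A simple invariance theorem*, arXiv:math/0508213.

[FGH] Farmer D.W., Gonek S.M., Hughes C.P. [2007] *The maximum size of L-functions*, J. Reine Angew. Math. **609**, 215–236.

[GS] Granville A., Soundararajan K. [2001] *Large character sums*, J. Amer. Math. Soc. **14**, 365–397.

[Ha] Harper A.J. [2019] *Moments of random multiplicative functions, II: High moments*, Algebra Number Theory **13**, 2277–2321.

[I] Ingham A.E. [1937] *On the difference between consecutive primes*, Quart. J. Math. Oxford **8**, 255–266.

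[IK] Iwaniec H., Kowalski E. [2004] *Analytic Number Theory*, Amer. Math. Soc. Colloq. Publ. **53**.

[Le] Ledoux M. [2001] *The Concentration of Measure Phenomenon*, Math. Surveys Monogr. **89**, Amer. Math. Soc.

[LW] Lifshits M., Weber M. [2007] *On the supremum of random Dirichlet polynomials*, Studia Math. **182**, 41–65.

[M] McDiarmid C. [1989] *On the method of bounded differences*, in: Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. **141**, 148–188.

[RV] Rudelson M., Vershynin R. [2013] *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. **18**, no. 82.

[S] Soundararajan K. [2008] *Extreme values of zeta and L-functions*, Math. Ann. **342**, 467–486.

[XY] Xu M.W., Yang D. [2024] *Extreme values of Dirichlet polynomials with multiplicative coefficients*, J. Number Theory **258**, 173–180.
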